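\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\e}{\epsilon}

\title[Largest prime factor at even prime powers]{An elementary bound for the largest prime factor of Fourier coefficients at even prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gun and Naik proved that for fixed $n \ge 1$ and $\e>0$, the value $\tau(p^{2n})$ of Ramanujan's function has a prime factor exceeding $(\log p)^{1/8}(\log\log p)^{3/8-\e}$ for almost all primes $p$. We give a short proof that the largest prime factor in fact satisfies
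$$
P(\tau(p^{2n})) ~>~ \log p
$$
for all but $O(x^{2/3+\e})$ primes $p \le x$, and for all but $O(x^{\e})$ of them when $n \ge 2$. The same holds for every newform of trivial character with integer Fourier coefficients, with or without complex multiplication. The only facts used about modular forms are the Hecke recurrence and Hecke's trivial bound.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Ramanujan's function $\tau$ gives the coefficients of the weight $12$ cusp form
$$
\Delta(z) ~=~ e^{2\pi i z}\prod_{m \ge 1}\left(1-e^{2\pi i m z}\right)^{24}
~=~ \sum_{m \ge 1}\tau(m)e^{2\pi i m z}.
$$
Its odd values occur exactly at the odd squares. The search for odd prime values of $\tau$ therefore leads to the numbers $\tau(p^{2n})$, and to the more modest question of whether they have a large prime factor.

We first set up some notation. The letters $p, q, \ell$ are reserved for primes, and $\pi(x)$ counts the primes up to $x$. We write $P(m)$ for the largest prime dividing an integer $m$, and put $P(m)=1$ if $m \in \{0, \pm 1\}$. A statement holds for \emph{almost all primes} if it fails for only $o(\pi(x))$ primes $p \le x$.

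Murty, Murty and Saradha \cite{MMS} showed that $P(\tau(p)) > \exp((\log\log p)^{1-\e})$ for almost all $p$, and Bilu, Gun and Naik \cite{BGN} raised this bound to $(\log p)^{1/8}(\log\log p)^{3/8-\e}$. For exponents $m \ge 2$, Bennett, Gherga, Patel and Siksek \cite{BGPS} obtained $P(\tau(p^m)) \gg_m \log\log p$ whenever $\tau(p) \ne 0$. The main theorem of Gun and Naik \cite[Theorem 1]{GN} says that for fixed $n \ge 1$ and $\e>0$, almost all primes satisfy
\begin{equation}\label{GN1}
P(\tau(p^{2n})) ~>~ (\log p)^{1/8}(\log\log p)^{3/8-\e},
\end{equation}
and that once $q = P(2n+1)$ is large enough, a set of primes of positive lower density satisfies
\begin{equation}\label{GN2}
P(\tau(p^{2n})) ~>~ q^{-\e}(\log p)^{1/8}(\log\log p)^{3/8}.
\end{equation}
They prove the same for non-CM newforms with integer coefficients \cite[Theorem 3 and \S 5.3]{GN}. Their argument counts elements of trace zero in symmetric powers of Galois representations. It also uses open image theorems, a uniform Chebotarev bound, a lower bound coming from linear forms in logarithms, and an effective Sato--Tate theorem.

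In this article, we replace all of these by two short counting arguments and obtain a stronger bound.

\begin{thm}\label{thmtau}
Fix an integer $n \ge 1$. Then almost all primes $p$ satisfy
$$
P(\tau(p^{2n})) ~>~ \log p.
$$
In particular, for every $\e>0$, both \eqref{GN1} and \eqref{GN2} hold for almost all primes, with no condition on $q$.
\end{thm}

More generally, let
$$
f(z) ~=~ \sum_{m \ge 1} a_f(m)e^{2\pi i m z}, \qquad a_f(1)=1,
$$
be a cuspidal newform of weight $k$ for $\Gamma_0(N)$ with trivial character, and suppose that every $a_f(m)$ lies in $\Z$. The weight $k \ge 2$ is then even. We allow $f$ to have complex multiplication.

\begin{thm}\label{thmf}
Let $f$ be as above, let $n \ge 1$ be an integer and let $\e>0$. For $x \ge 2$, we have
$$
\#\left\{p \le x ~:~ P(a_f(p^{2n})) \le \log x\right\}
~\ll_{f,n,\e}~
\begin{cases}
x^{2/3+\e} & \text{if } n=1,\\
x^{\e} & \text{if } n \ge 2.
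\end{cases}
$$
\end{thm}

\begin{cor}\label{corf}
With $f$, $n$ and $\e$ as in Theorem~\ref{thmf} and $q=P(2n+1)$, almost all primes $p$ satisfy
$$
P(a_f(p^{2n})) ~>~ \log p ~>~
(\log p)^{1/8}(\log\log p)^{3/8}\max\left\{(\log\log p)^{-\e},~ q^{-\e}\right\}.
$$
\end{cor}

The case $2n = q-1$ contains both assertions of \cite[Theorem 3]{GN}. We do not treat $a_f(p)$ itself, nor the separate bounds that \cite{GN} obtains under the Generalized Riemann Hypothesis.

\begin{rmk}
Our starting point is an idea of Luca and Shparlinski \cite{LS}. They proved that $P(\tau(p)\tau(p^2)) > (\log p)^{33/31+o(1)}$ for almost all $p$, by noting that the pair $(\tau(p),\tau(p^2))$ determines $p$, while few pairs of integers are free of large prime factors. That argument needs information on the prime factors of $\tau(p)$, which we do not have. In place of the pair we use a single algebraic divisor of $\tau(p^{2n})$. It determines $p$ when $n \ge 2$, and confines $p$ to a thin set when $n=1$.

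Also closely related is the work of Luca, Mabaso and St\u{a}nic\u{a} \cite{LMS}. They bound the number of primes $p$ for which $\tau(p^{2n})$ is composed of primes from a given finite set, using quantitative finiteness theorems for hyperelliptic and Thue--Mahler equations. We count only the primes $p \le x$, and for this no such theorem is needed.
\end{rmk}

The article is arranged as follows. In \S2 we exhibit the divisor just mentioned. The two counting lemmas are proved in \S3 and \S4, and in \S5 we combine them to prove the results above.

\section{Preliminaries}

\subsection{Classical facts}
For $p \nmid N$ and $m \ge 1$, we have the Hecke recurrence and Hecke's bound (see \cite[\S 5.8, \S 5.9]{DS}):
\begin{equation}\label{hecke}
a_f(p^{m+1}) ~=~ a_f(p)a_f(p^m)-p^{k-1}a_f(p^{m-1}),
\qquad
a_f(p) ~\ll_f~ p^{k/2}.
\end{equation}
We also use the prime number theorem for a fixed progression (see \cite{Da}): if $(c,r)=1$, then the number of primes $\ell \le y$ with $\ell \equiv c \pmod r$ is asymptotic to $y/(\varphi(r)\log y)$. In particular, $\pi(y)=o(y)$.

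\subsection{A divisor of $a_f(p^{2n})$}\label{divisor}
Fix $n \ge 1$ and set
$$
\zeta = e^{2\pi i/(2n+1)}, \qquad
\theta_j = 2+\zeta^j+\zeta^{-j} \quad (1 \le j \le n), \qquad
K=\Q(\theta_1).
$$
The field $K$ is the maximal real subfield of $\Q(\zeta)$. It is totally real of degree $\varphi(2n+1)/2$. Each $\theta_j$ belongs to the ring of integers $\cO_K$ and has all its conjugates in the interval $(0,4)$. Note that $\theta_1=1$ if $n=1$, and that $\theta_1$ is irrational if $n \ge 2$, since then $\varphi(2n+1) \ge 4$. Put
$$
\gamma_p ~=~ a_f(p)^2-\theta_1p^{k-1} ~\in~ \cO_K.
$$
The factorization in the next proof is classical, and is also used in \cite{BGPS, GN}.

\begin{lem}\label{lemdiv}
If $p \nmid 6N$, then $a_f(p^{2n})$ is non-zero and is divisible by $\gamma_p$ in $\cO_K$.
\end{lem}

\begin{proof}
Choose complex numbers $\alpha, \beta$ with $\alpha+\beta=a_f(p)$ and $\alpha\beta=p^{k-1}$. The recurrence in \eqref{hecke} gives
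$$
a_f(p^{2n}) ~=~ \sum_{i=0}^{2n}\alpha^i\beta^{2n-i}
~=~ \prod_{j=1}^{n}(\alpha-\zeta^j\beta)(\alpha-\zeta^{-j}\beta)
~=~ \prod_{j=1}^{n}\left(a_f(p)^2-\theta_jp^{k-1}\right),
$$
which proves the divisibility. If the $j$-th factor vanished, then $\theta_j$ would be rational, hence equal to $1$, $2$ or $3$. Since $p \ge 5$, the square $a_f(p)^2=\theta_jp^{k-1}$ would have odd $p$-adic valuation $k-1$, which is impossible.
\end{proof}

\section{Algebraic integers without large prime factors}

Let $K$ be a totally real number field of degree $d$, possibly $\Q$. Given $X \ge 3$, call a prime ideal of $\cO_K$ \emph{small} if it lies above a prime $\ell \le \log X$. Let $U(X)$ be the set of non-zero $\gamma \in \cO_K$ such that every prime ideal dividing $\gamma$ is small and $|\sigma(\gamma)| \le X$ for every embedding $\sigma : K \to \R$. We bound its size by Rankin's trick \cite{Ra} and a standard pigeonhole argument.

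\begin{lem}\label{lemsmooth}
For every $\e>0$, we have $\#U(X) \ll_{K,\e} X^{\e}$.
\end{lem}

\begin{proof}
We first count the ideals $\gamma\cO_K$ with $\gamma \in U(X)$. Each has norm at most $X^d$ and is a product of small prime ideals, of which there are at most $d\pi(\log X)$. Let $\fl$ run over the small prime ideals and $\fa$ over all their products, and write $\cN$ for the norm. For any $s>0$, the number of our ideals is at most
\begin{equation}\label{rankin}
\sum_{\fa}\left(\frac{X^d}{\cN(\fa)}\right)^{s}
~=~ X^{ds}\prod_{\fl}\left(1-\cN(\fl)^{-s}\right)^{-1}
~\le~ X^{ds}\left(1-2^{-s}\right)^{-d\pi(\log X)}.
\end{equation}
Take $s=\e/(3d)$. Since $\pi(\log X)=o(\log X)$, the right side is $O(X^{\e/2})$.

It now suffices to show that an ideal has $O((\log X)^d)$ generators in $U(X)$. The norm of any $\gamma \in U(X)$ is a non-zero integer, so $X^{1-d} \le |\sigma(\gamma)| \le X$ for every $\sigma$. Record, for each of the $d$ embeddings, the sign of $\sigma(\gamma)$ and the integer $j$ with $2^j \le |\sigma(\gamma)| < 2^{j+1}$. There are $O((\log X)^d)$ possible records. Suppose that $\gamma$ and $\gamma'$ generate the same ideal and have the same record. Then $\gamma'/\gamma-1$ is an algebraic integer whose conjugates all lie in $(-1/2,1)$. Its norm is an integer of absolute value less than $1$, hence zero, and so $\gamma'=\gamma$.
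\end{proof}

\section{Square values of $t^r+b$}

The next lemma is needed only for $n=1$. Its proof is a simple form of Heath-Brown's square sieve \cite{HB}.

\begin{lem}\label{lemsquare}
Let $r \ge 1$ be odd. Uniformly for $b \in \Z$ and $x \ge 2$, the number $M$ of integers $1 \le t \le x$ for which $t^r+b$ is a perfect square satisfies $M \ll_r x^{2/3}\log x$.
\end{lem}

\begin{proof}
We may assume that $x$ is large in terms of $r$. Let $\cL$ be the set of odd primes $\ell \le x^{1/3}$ with $\ell \equiv 2 \pmod r$. As $r$ is odd, $L=\#\cL \gg_r x^{1/3}/\log x$.

For $\ell \in \cL$ we have $(r,\ell-1)=1$, so the map $t \mapsto t^r+b$ permutes $\Z/\ell\Z$. Hence $t^r+b$ is a square modulo $\ell$, zero included, for exactly $(\ell+1)/2$ residues $t$. It follows that the function
$$
g_\ell(t) ~=~
\begin{cases}
\phantom{-}(\ell-1)/(2\ell) & \text{if $t^r+b$ is a square modulo $\ell$},\\
-(\ell+1)/(2\ell) & \text{otherwise}
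\end{cases}
$$
sums to zero over a period. Also $|g_\ell| \le 1$. For distinct $\ell,\ell' \in \cL$, the Chinese remainder theorem shows that $g_\ell g_{\ell'}$ sums to zero over any $\ell\ell'$ consecutive integers. Therefore
$$
\Big|\sum_{1 \le t \le x} g_\ell(t)g_{\ell'}(t)\Big| ~\le~ \ell\ell' ~\le~ x^{2/3}.
$$
If $t^r+b$ is a perfect square, then $g_\ell(t) \ge 1/3$ for every $\ell \in \cL$. Thus
$$
M\left(\frac{L}{3}\right)^2
~\le~ \sum_{1 \le t \le x}\Big(\sum_{\ell \in \cL}g_\ell(t)\Big)^2
~\le~ Lx+L^2x^{2/3},
$$
and so $M \le 9x/L+9x^{2/3} \ll_r x^{2/3}\log x$.
\end{proof}

\section{Largest prime factor of Fourier coefficients at even prime powers}

\subsection{Proof of Theorem~\ref{thmf}}\label{mainproof}
Let $K$, $\theta_1$ and $\gamma_p$ be as in \S\ref{divisor}. We may assume that $x$ is large and discard the primes dividing $6N$. Set $X=x^{k+1}$ and
$$
S(x) ~=~ \left\{p \le x ~:~ p \nmid 6N,~ P(a_f(p^{2n})) \le \log x\right\}.
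$$
Let $p \in S(x)$. By Lemma~\ref{lemdiv}, $\gamma_p$ divides a non-zero integer whose prime factors are all at most $\log x \le \log X$. By \eqref{hecke}, every conjugate of $\gamma_p$ has absolute value at most $a_f(p)^2+4p^{k-1} \le X$. Hence $p \mapsto \gamma_p$ maps $S(x)$ into $U(X)$. By Lemma~\ref{lemsmooth}, the image has $O(x^{\e/2})$ elements. It remains to bound the fibres.

If $n \ge 2$, then $1$ and $\theta_1$ are linearly independent over $\Q$. So $\gamma_p=a_f(p)^2-\theta_1p^{k-1}$ determines $p^{k-1}$, and the map is injective. This gives $\#S(x) \ll x^{\e}$.

If $n=1$, then $K=\Q$, and $\gamma_p=b$ means that $p^{k-1}+b=a_f(p)^2$. By Lemma~\ref{lemsquare} with $r=k-1$, each fibre has $O(x^{2/3}\log x)$ elements. This gives $\#S(x) \ll x^{2/3+\e}$. \qed

\subsection{Proof of Corollary~\ref{corf} and Theorem~\ref{thmtau}}
By Theorem~\ref{thmf}, the number of primes $p \le x$ with $P(a_f(p^{2n})) \le \log p$ is $O(x^{3/4})=o(\pi(x))$. This proves the first inequality of Corollary~\ref{corf}. For $p \ge 17$ we have $1<\log\log p<\log p$, so the last expression in the corollary is at most $(\log p)^{1/2}<\log p$. Theorem~\ref{thmtau} is the case $f=\Delta$. \qed

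\begin{rmk}
The same proof gives an exponent greater than $1$. Put $s=1/(4n(k+1))$, and in \S3 call a prime ideal small if it lies above a prime $\ell \le y=(\log X)^{1+s}$. The logarithm of the Euler product in \eqref{rankin} is then
$$
\ll~ \sum_{\ell \le y}\ell^{-s} ~\ll~ y^{1-s} ~=~ (\log X)^{1-s^2} ~=~ o(\log X).
$$
Since $d \le n$ and $X=x^{k+1}$, we get $\#U(X) \le X^{ds+o(1)} \le x^{1/4+o(1)}$. The argument of \S\ref{mainproof} now shows that $P(a_f(p^{2n}))>(\log p)^{1+s}$ for all but at most $x^{11/12+o(1)}$ primes $p \le x$.
\end{rmk}

\end{document}
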